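# A Necessary and Sufficient Photoemission Test for Time-reversal Breaking, with Application to Loop Currents in Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular dichroism in angle-resolved photoemission detects broken time-reversal symmetry only through the loss of a mirror plane, which a lattice distortion can also cause. We show that this ambiguity disappears when the polarized light is used as a pump and photoemission reads out the response. For electrons in a static mean field, the response of one line at momentum $\mathbf k$ equals the response at $-\mathbf k$ to the reversed pump if and only if the crystal is time-reversal invariant up to a translation and a gauge transformation. No point symmetry is assumed, and the photoemission matrix element cancels. For a distorted three-orbital copper-oxide plane, the dispersion and the lowest-order circular dichroism of the conduction band already decide the question.

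---

Whether the pseudogap phase of the cuprates carries loop currents [1] remains disputed. Simon and Varma [2] derived the symmetry criterion used to look for them in angle-resolved photoemission (ARPES). If light is incident in a mirror plane, the circular dichroism is odd about that plane. The loop-current states $\Theta_I$ and $\Theta_{II}$ break time reversal (T) together with some of the mirrors, and so can add an even part. Such a part was reported in Bi2212 [3] and was then attributed by others to the superstructure [4]. Dichroism has recently been used as evidence for loop currents in a kagome metal as well [5].

The difficulty is that the criterion tests a reflection. Varma extended it to weakly broken mirrors, at first order in the distortion, by relying on the temperature dependence of the signal [6]. A later classification of dichroism patterns makes no use of T [7]. Krasovskii showed that T does not even relate the photocurrents at $\mathbf k$ and $-\mathbf k$, because the two final states are not time reverses of each other [8]. What T relates is photoemission and its inverse [9]. To our knowledge, no photoemission criterion has been shown to be both necessary and sufficient for T-breaking.

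Here we give such a criterion, using a pump pulse in addition to the probe. Theorem 1 shows that a single line, observed at a single pair of momenta $\pm\mathbf k$, decides whether T is broken in a crystal with arbitrary structure. Theorem 2 shows that, for the copper-oxide plane, weak circularly polarized light suffices.

Several ingredients are known. That T implies our null relation is ordinary reciprocity, and its lowest order is the valley selection rule [10]. Pump helicity is already used in ARPES to study Berry curvature [11], and driven x-ray scattering has been proposed as a probe of loop currents [12]. Controllable finite quantum systems are known to be identifiable up to a unitary transformation, and identification from a single population has also been studied [13]. Our contribution is the converse for crystals: if the null relation holds, the crystal has a time-reversal symmetry in real space. The proof needs neither controllability nor generic parameters.

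***General Results***: Set $\hbar=1$ and absorb the charge into the vector potentials. The crystal is periodic under a two-dimensional lattice $\Lambda$ and has arbitrary structure along the normal. The electrons move in a static mean field, as in the description of $\Theta_I$ and $\Theta_{II}$ in Ref. [2]. We allow either of two Bloch Hamiltonians:

$$H(\mathbf q)=\sum_{\mathbf d}t(\mathbf d)\,e^{i\mathbf q\cdot\mathbf d},\tag{1a}$$

$$H(\mathbf q)=\frac{1}{2m}\bigl(-i\nabla+\mathbf q+\mathbf A(\mathbf r)\bigr)^2+V(\mathbf r).\tag{1b}$$

In (1a) there are $n$ orbitals per cell, at positions $\mathbf r_\mu$, and spin may be included in the index $\mu$. The sum is finite. The element $t_{\mu\nu}(\mathbf d)$ is the hopping across the three-dimensional vector $\mathbf d\equiv\mathbf r_\nu-\mathbf r_\mu \pmod\Lambda$. We assume that the matrices $t(\mathbf d)$ have no nontrivial common invariant subspace. This excludes models written with a needlessly large cell and models that fall into uncoupled parts. A decoupled spin is simply dropped.

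In (1b), $H$ acts on $\Lambda$-periodic functions. The potentials $V$ and $\mathbf A$ are real, $\Lambda$-periodic, smooth, and bounded together with their derivatives.

We call two crystals *equivalent* if they differ by a rigid translation and a gauge transformation. For (1a), a gauge transformation is a unitary change of basis among the orbitals of each site. Equivalent crystals satisfy $H'(\mathbf q)=WH(\mathbf q)W^\dagger$ with $W$ independent of $\mathbf q$.

The time-reversed crystal is $\bar H(\mathbf q)=H(-\mathbf q)^*$. With spin, this differs from the usual definition by a gauge transformation. The crystal is *T-symmetric* if it is equivalent to $\bar H$. For orbital currents that do not enlarge the unit cell, this is the ordinary meaning of the term. Orders in which T can be undone by a translation or an on-site rotation, such as the $d$-density wave, count as T-symmetric.

A spatially uniform pump replaces $\mathbf k$ by $\mathbf k+\mathbf a(t)$ for $0\le t\le L$. Let $U(\mathbf k;\mathbf a)$ be the evolution operator. By a *line* we mean a nondegenerate level $E(\mathbf k)$ with normalized eigenvector $u$. Its survival amplitude is

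$$F(\mathbf k;\mathbf a)=\langle u|U(\mathbf k;\mathbf a)|u\rangle .\tag{2}$$

The reversed pulse is $\tilde{\mathbf a}(t)=-\mathbf a(L-t)$. Its electric field is that of $\mathbf a$ played backwards, so a circular pulse changes helicity. The proofs use piecewise constant pulses, which are limits of smooth ones.

Photoemission measures $F$ as follows. Let the probe be weak and resolve the line. Let $f_m$ be the initial occupations of the levels at $\mathbf k$, and $f$ that of the line. After the pump the line has occupation $f'=\sum_m f_m|U_{um}|^2$. The Hamiltonian has returned to $H(\mathbf k)$, so the photoemission amplitude $M$ out of $u$ is the same as without the pump. All effects of the final state and the probe geometry are contained in $M$, and they cancel in ratios.

Suppose that all other levels at $\mathbf k$ are full, as for the conduction band of the three-orbital model. Unitarity then gives the ratio of pumped to unpumped intensity,

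$$\frac{I}{I_0}=\frac{1-(1-f)\,|F|^2}{f}.\tag{3}$$

Near the Fermi surface, where $0<f<1$, this yields $|F|$.

For any line with $f>0$, the complex amplitude is obtained with two identical phase-locked probes [14], one before and one after the pump. The first photoelectron leaves the crystal before the pump arrives. An electron initially in level $m$ then reaches the detector with amplitude $M(\delta_{um}+e^{i\chi}U_{um})$. Here $\chi$ is the adjustable relative phase, including the known phase acquired in vacuum. Averaging over $m$ gives

$$\frac{I}{I_0}=1+\frac{f'}{f}+2\,\mathrm{Re}\bigl(e^{i\chi}F\bigr).\tag{4}$$

**Theorem 1.** *Fix one line at one momentum $\mathbf k$, and any $a_0>0$. The crystal is T-symmetric if and only if there is a line at $-\mathbf k$ with*

$$F(-\mathbf k;\tilde{\mathbf a})=F(\mathbf k;\mathbf a)\tag{5}$$

*for all pulses with $|\mathbf a(t)|<a_0$.*

*If $H$ has the form (1a) and the lines are the highest levels at $\pm\mathbf k$, phases are not needed. The crystal is then T-symmetric if and only if $E(\mathbf q)=E(-\mathbf q)$ near $\mathbf k$ and $|F(-\mathbf k;\tilde{\mathbf a})|=|F(\mathbf k;\mathbf a)|$ for the same pulses.*

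***T-symmetry preserved***: Transposition reverses the order of the factors in a time-ordered exponential, and it turns a Hermitian $H$ into $H^*$. Hence $U_H(-\mathbf k;\tilde{\mathbf a})^{\mathsf T}=U_{\bar H}(\mathbf k;\mathbf a)$. The conjugate of an eigenvector of $H(-\mathbf k)$ is an eigenvector of $\bar H(\mathbf k)$, so in every crystal

$$F_H(-\mathbf k;\tilde{\mathbf a})=F_{\bar H}(\mathbf k;\mathbf a).\tag{6}$$

If $\bar H=WHW^\dagger$, the right side equals $F_H(\mathbf k;\mathbf a)$, and also $E(\mathbf q)=E(-\mathbf q)$. This proves necessity, for any pump strength.

Consider next a weak circular pulse, $\mathbf a\propto\mathrm{Re}[(\hat x\pm i\hat y)e^{-i\Omega t}]$. Write $X=\partial H/\partial k_x$ and $Y=\partial H/\partial k_y$. Apart from a factor fixed by the pump spectrum, the transition probability from a lower level $m$ into $u$ is

$$P_m^\pm=|\langle u|X\pm iY|m\rangle|^2 .$$

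For the highest band, the summed dichroism is

$$\mathcal D(\mathbf k)=\sum_{m\ne u}(P_m^+-P_m^-)=4\,\mathrm{Im}\langle u|XY|u\rangle .\tag{7}$$

In a T-symmetric crystal the velocity matrix elements at $-\mathbf k$ are, up to a common phase, the conjugates of those at $\mathbf k$. Thus $P_m^\pm(-\mathbf k)=P_m^\mp(\mathbf k)$ and $\mathcal D(-\mathbf k)=-\mathcal D(\mathbf k)$. Oddness about a mirror plane is replaced by oddness under $\mathbf k\to-\mathbf k$, which requires no spatial symmetry.

***T-symmetry broken***: We must show that every crystal that is not T-symmetric violates Eq. (5). We prove a stronger statement. *Let $H$ and $H'$ have the same form and lattice, and let them have lines $u,u'$ at $\mathbf k$ with $F=F'$ for all $|\mathbf a|<a_0$. Then they are equivalent.* By Eq. (6), the choice $H'=\bar H$ gives the first part of Theorem 1.

*Step 1: an intertwining operator.* For a pulse with steps $\mathbf b_j$ of durations $t_j$, the operator $U$ is a product of factors $e^{-it_jH(\mathbf k+\mathbf b_j)}$. As a function of one duration, $F-F'$ is the Fourier transform of a finite measure whose support is bounded below. It is therefore analytic in the lower half-plane and continuous up to the real axis. Since it vanishes for $t_j\ge0$, it vanishes for all real $t_j$. We apply this to each duration in turn.

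The products with real durations form a group, so

$$\langle U_1u|U_2u\rangle=\langle u|U_1^{-1}U_2|u\rangle=\langle U_1'u'|U_2'u'\rangle .$$

As in the Gelfand–Naimark–Segal construction, the map $Uu\mapsto U'u'$ extends to an isometry $W$ on the closed span of the vectors $Uu$. Set $W=0$ on the orthogonal complement, which is also invariant under the group. Then

$$Wu=u',\qquad W e^{-itH(\mathbf k+\mathbf b)}=e^{-itH'(\mathbf k+\mathbf b)}\,W\quad(|\mathbf b|<a_0).\tag{8}$$

It remains to convert this abstract relation into one in real space.

*Step 2: the form (1a).* The functions $e^{i\mathbf b\cdot\mathbf d}$ are linearly independent on any ball. Equation (8) therefore gives $Wt(\mathbf d)=t'(\mathbf d)W$ for every $\mathbf d$. The kernel and range of $W$ are invariant subspaces, so $W$ is unitary.

For each $\mathbf g$ with $\mathbf g\cdot\Lambda\subset2\pi\mathbb Z$, let $D_{\mathbf g}=\mathrm{diag}(e^{i\mathbf g\cdot\mathbf r_\mu})$. Then

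$$D_{\mathbf g}^\dagger\, t(\mathbf d)\,D_{\mathbf g}=e^{i\mathbf g\cdot\mathbf d}\,t(\mathbf d),$$

and the same holds with primes. Hence $W^\dagger D'_{\mathbf g}WD_{\mathbf g}^\dagger$ commutes with all $t(\mathbf d)$, and by Schur's lemma it is a scalar. This scalar is a continuous character of $\mathbf g$, so it equals $e^{i\mathbf g\cdot\boldsymbol\tau}$ for some $\boldsymbol\tau$.

The relation $D'_{\mathbf g}W=e^{i\mathbf g\cdot\boldsymbol\tau}WD_{\mathbf g}$ says that $W$ carries the orbitals at $\mathbf r$ to those at $\mathbf r+\boldsymbol\tau$. The crystals are equivalent.

*Step 3: the form (1b).* Let $\boldsymbol\pi=-i\nabla+\mathbf k+\mathbf A$, so that

$$H(\mathbf k+\mathbf b)=H(\mathbf k)+\mathbf b\cdot\boldsymbol\pi/m+b^2/2m .$$

Let $\mathcal S$ be the space of functions on $\mathbb R^3/\Lambda$ with all derivatives square integrable. For both crystals, $\mathcal S$ is the common domain of all powers of the Hamiltonian. By Eq. (8), $W$ maps $\mathcal S$ into itself.

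On $\mathcal S$ we obtain $W\boldsymbol\pi=\boldsymbol\pi'W$. Since $V=H(\mathbf k)-\boldsymbol\pi^2/2m$, we also obtain $WV=V'W$. The space $\mathcal S$ is a core for each $\mathbf b\cdot\boldsymbol\pi$, so for *every* $\mathbf b$ the operator $W$ intertwines the translations

$$(e^{i\mathbf b\cdot\boldsymbol\pi}\psi)(\mathbf r)=\exp\Bigl[i\int_{\mathbf r}^{\mathbf r+\mathbf b}(\mathbf k+\mathbf A)\cdot d\mathbf l\Bigr]\,\psi(\mathbf r+\mathbf b).$$

Consequently $W$ intertwines two families of multiplication operators:

- the translated potentials $V(\mathbf r+\mathbf b)$;
- the phase factors $\exp[i\int(\mathbf k+\mathbf A)\cdot d\mathbf l]$ along polygons that start at $\mathbf r$ and close modulo $\Lambda$.

Restrict $\mathbf b$ and the polygon edges to rational coordinates in a basis that extends a basis of $\Lambda$. The values of all these functions at $\mathbf r$ form a sequence $\Phi(\mathbf r)$. It lies in a compact metric space, a countable product of intervals and circles.

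For every polynomial $Q$ in the entries of $\Phi$ and their conjugates, the intertwining and $Wu=u'$ give

$$\int|u|^2\,Q(\Phi)\,d\mathbf r=\int|u'|^2\,Q(\Phi')\,d\mathbf r .$$

By the Stone–Weierstrass theorem, $\Phi$ and $\Phi'$ have the same probability distribution under the weights $|u|^2$ and $|u'|^2$. Their ranges are countable unions of compact sets, and each has probability one. The ranges must therefore meet, so $\Phi(\mathbf r_0)=\Phi'(\mathbf r_0+\boldsymbol\tau)$ for some $\mathbf r_0$ and $\boldsymbol\tau$.

By continuity, $V'(\mathbf r+\boldsymbol\tau)=V(\mathbf r)$ everywhere. Likewise, the integral of $\mathbf A'(\mathbf r+\boldsymbol\tau)-\mathbf A(\mathbf r)$ around any closed loop of $\mathbb R^3/\Lambda$ is a multiple of $2\pi$. This difference is a pure gauge, and the crystals are equivalent.

*Step 4: intensities alone.* Now let $u,u'$ be the highest levels of models (1a). Suppose that $|F|=|F'|$ for all weak pulses and that $E=E'$ near $\mathbf k$. We recover the phase by a minimum-phase argument.

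Take two pulses whose amplitudes satisfy $|F_1|,|F_2|>1/\sqrt2$, and separate them by a field-free interval $t\ge0$. The amplitude $F_{21}(t)$ of the combined pulse obeys

$$e^{iEt}F_{21}(t)=F_1F_2+\sum_{m\ne u}\langle u|U_2|m\rangle\langle m|U_1|u\rangle\,e^{i(E-E_m)t}.$$

By the Cauchy–Schwarz inequality, the moduli of the terms in the sum add up to less than $1/2$, whereas $|F_1F_2|>1/2$. Hence

$$\log\bigl[e^{iEt}F_{21}(t)/F_1F_2\bigr]$$

is an absolutely convergent series in $e^{i\omega t}$ with all $\omega>0$. The coefficients of such a series are determined by time averages of its real part. That real part involves only $|F|$, so the whole series is the same for both crystals.

At $t=0$ this says that the phase factor $F/F'$ is multiplicative under concatenation of pulses. The condition $|F|>1/\sqrt2$ holds for all pulses of sufficiently short total duration. For these, therefore,

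$$F=F'\exp\Bigl[-i\sum_j\gamma(\mathbf b_j)\,t_j\Bigr]$$

with some real function $\gamma$. Both sides are entire in the $t_j$, so the identity holds for all durations.

For a single small step $\mathbf b$, the highest frequencies present in $F$ and $F'$ are $E(\mathbf k+\mathbf b)$ and $E'(\mathbf k+\mathbf b)$. These are equal, so $\gamma(\mathbf b)=0$. Thus $F=F'$ for all sufficiently weak pulses, and Steps 1 and 2 apply. This completes the proof of Theorem 1. ∎

The proof has two further consequences. First, $H'$ may be the image of $H$ under any point operation that preserves $\Lambda$, with or without T. The same line, measured at the related momenta, then decides which of these operations are symmetries. This identifies the magnetic point group of the phase.

Second, for the form (1a) a single pulse is almost always enough. Let $S_l\subset\mathbb C^{2n}$ be spanned by the pairs $(Uu,U'u')$ for pulses of at most $l$ steps. Its dimension starts at one and increases strictly until it stabilizes, so $S_{2n-1}$ contains all such pairs. If T is broken, $F-F'$ is therefore a nonzero real-analytic function of the heights and durations of $2n-1$ steps. Almost every such pulse violates Eq. (5).

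***Polarized ARPES for the Loop-current States***: In the copper-oxide plane, shaped pulses are unnecessary. Let $\mathbf R_1,\mathbf R_2$ span an arbitrary parallelogram cell, with Cu at the origin and its oxygen neighbours at

$$\mathbf r_{1,3}=\boldsymbol\xi_1\pm\mathbf R_1/2,\qquad \mathbf r_{2,4}=\boldsymbol\xi_2\pm\mathbf R_2/2 .$$

The $\boldsymbol\xi$'s are in-plane displacements. Buckling does not enter the coupling to an in-plane pump. The site energies $\epsilon_d,\epsilon_x,\epsilon_y$ are arbitrary. With $i\in\{1,3\}$ and $j\in\{2,4\}$, the off-diagonal elements are

$$H_{dx}=\sum_i t_ie^{i\mathbf k\cdot\mathbf r_i},\qquad H_{dy}=\sum_j t_je^{i\mathbf k\cdot\mathbf r_j},\qquad H_{xy}=\sum_{i,j}t_{ij}e^{i\mathbf k\cdot(\mathbf r_j-\mathbf r_i)}.\tag{9}$$

The eight hoppings are nonzero and have arbitrary phases. This includes every translation-invariant flux pattern on these bonds. We assume only

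$$12\,|\boldsymbol\xi_1\times\boldsymbol\xi_2|<|\mathbf R_1\times\mathbf R_2|,\qquad |t_1t_3|>|t_{12}t_{32}|+|t_{14}t_{34}| .\tag{10}$$

For a square cell, the first condition allows displacements of more than a quarter of the lattice constant. In the undistorted plane, the second reads $t_{pd}^2>2t_{pp}^2$.

**Theorem 2.** *Let $\mathcal O$ be any open set of momenta such that the highest band of (9) is nondegenerate on $\pm\mathcal O$ and not constant on $\mathcal O$. Under conditions (10), the hoppings can all be made real by rephasing the orbitals if and only if*

$$E(\mathbf k)=E(-\mathbf k)\quad\text{and}\quad\mathcal D(\mathbf k)=-\mathcal D(-\mathbf k)\quad\text{on }\mathcal O.\tag{11}$$

*Proof.* Necessity was shown above. For the converse, write

$$p(z)=\det(z-H)=z^3-\sigma_1z^2+\sigma_2z-\sigma_3 .$$

Here $\sigma_1$ is constant. The coefficients $\sigma_2,\sigma_3$ are Laurent polynomials in $\zeta_{1,2}=e^{i\mathbf k\cdot\mathbf R_{1,2}}$, with all exponents between $-1$ and $1$.

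We first show that a relation $Q_1E+Q_0=0$ on $\mathcal O$, with Laurent polynomials $Q_0,Q_1$, forces $Q_1=Q_0=0$. Otherwise $E$ would be a rational root of the monic polynomial $p$. Since Laurent polynomials factor uniquely, $E$ would itself be a Laurent polynomial. Suppose its degree in one of $\zeta_1^{\pm1},\zeta_2^{\pm1}$ were $l\ge1$. Then $E^3$ would have degree $3l$, while the other terms of $p(E)$ have degree at most $2l$, and they could not cancel. So $E$ would be constant, contrary to assumption.

Now subtract the equations $p(E)=0$ at $\mathbf k$ and $-\mathbf k$. The result is a relation of this type, so $\sigma_2$ and $\sigma_3$ are even in $\mathbf k$.

The projector onto $u$ is

$$\bigl[H^2+(E-\sigma_1)H+E^2-\sigma_1E+\sigma_2\bigr]/p'(E).$$

Since $\mathrm{tr}\,XY$ is real, Eq. (7) becomes

$$\tfrac14\,p'(E)\,\mathcal D=(E-\sigma_1)\,C+C_2,\qquad C=\mathrm{Im\,tr}(HXY),\quad C_2=\mathrm{Im\,tr}(H^2XY).\tag{12}$$

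Both $C$ and $C_2$ are Laurent polynomials, and $p'(E)$ is even. Adding Eq. (12) at $\mathbf k$ and $-\mathbf k$ gives another relation of the same type. Hence $C$ is odd in $\mathbf k$.

A real-valued Laurent polynomial is even exactly when its coefficients are real, and odd exactly when they are imaginary. Define

$$Z_0=t_{32}t_{14}^*,\qquad Z_1=t_1t_{32}t_4^*,\qquad Z_2=t_2t_{14}^*t_3^* .$$

The coefficients of $\zeta_1\zeta_2$ in $\sigma_2$, $\sigma_3$ and $C$ are, respectively,

$$-Z_0,\qquad Z_1+Z_2-\epsilon_dZ_0,\qquad \tfrac i2\,(w_0Z_0+w_1Z_1+w_2Z_2).$$

To obtain the last one, write $C=\mathrm{tr}(H[X,Y])/2i$. A path with steps $\mathbf d_1,\mathbf d_2,\mathbf d_3$ contributes its amplitude times $\frac i2\,\mathbf d_2\times\mathbf d_3$. Summing over its three starting points gives the weight

$$w=\mathbf d_1\times\mathbf d_2+\mathbf d_2\times\mathbf d_3+\mathbf d_3\times\mathbf d_1 .$$

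The steps are $(\mathbf r_1,\ \mathbf r_2-\mathbf r_3,\ -\mathbf r_4)$ for $Z_1$ and $(\mathbf r_2,\ \mathbf r_1-\mathbf r_4,\ -\mathbf r_3)$ for $Z_2$. Therefore

$$w_1-w_2=\tfrac12\,\mathbf R_1\times\mathbf R_2+6\,\boldsymbol\xi_1\times\boldsymbol\xi_2\ne0 .$$

The $Z_0$ term comes from paths with two O–O steps and one site energy, so $w_0$ is real.

It follows that $Z_0$, $Z_1+Z_2$ and $w_1Z_1+w_2Z_2$ are real. Hence $Z_0,Z_1,Z_2$ are each real. Exchanging the labels 2 and 4 reverses $\mathbf R_2$ and shows likewise that $t_{34}t_{12}^*$, $t_1t_{34}t_2^*$ and $t_4t_{12}^*t_3^*$ are real.

Rephase the oxygen orbitals so that $t_1,t_2>0$. Let $\alpha=\arg t_3$ and $\beta=\arg t_4$. Modulo $\pi$, the six conditions give

$$\arg t_{32}=\beta,\quad \arg t_{14}=-\alpha,\quad \arg t_{34}=0,\quad \arg t_{12}=\beta-\alpha,\quad \beta=-\alpha=\alpha .$$

So either all hoppings are real, or $\alpha=\beta=\pi/2$. In the latter case the coefficient of $\zeta_1$ in $-\sigma_2$, which is

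$$t_1t_3^*+t_{32}t_{12}^*+t_{34}t_{14}^*,$$

is purely imaginary. It is nonzero by (10), which contradicts the evenness of $\sigma_2$. ∎

The signals can be given explicitly for the undistorted plane. Take unit lattice constant, $\epsilon_x=\epsilon_y=\epsilon_p$, $s_{x,y}=\sin(k_{x,y}/2)$ and $c_{x,y}=\cos(k_{x,y}/2)$. Put $H_{dx}=2t_{pd}s_x$ and $H_{dy}=2t_{pd}s_y$, and place the flux on the O–O bonds.

In the state $\Theta_I$, the four O–Cu–O triangles carry alternating fluxes $\pm\phi$, and $H_{xy}=4t_{pp}s_xs_ye^{i\phi}$. The dispersion remains even. Direct multiplication gives $C=t_{pd}^2t_{pp}\sin\phi\,\sin k_x\sin k_y$ and, with energies measured from $\epsilon_p$, $C_2=2\epsilon_dC$. Equation (12) then yields the exact result

$$\mathcal D(\mathbf k)=4\,t_{pd}^2t_{pp}\sin\phi\;\frac{E+\epsilon_d-2\epsilon_p}{(E-E_1)(E-E_2)}\;\sin k_x\sin k_y ,\tag{13}$$

where $E_{1,2}$ are the two lower bands. This is even in $\mathbf k$, so all of it is T-breaking signal. It vanishes on the axes and is even about the diagonals, as Ref. [2] found for the one-photon effect. Here its magnitude is also fixed, with no model of the final state.

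For $\epsilon_d=\epsilon_p$ and small $t_{pp}$, the total transition strength is

$$\sum_m(P_m^++P_m^-)=t_{pd}^2\,\frac{c_x^2s_y^2+c_y^2s_x^2}{s_x^2+s_y^2}.$$

To first order in $t_{pp}/t_{pd}$, the asymmetry at $(\pi/2,\pi/2)$ is then

$$\frac{\sum_m(P_m^+-P_m^-)}{\sum_m(P_m^++P_m^-)}=\frac{2t_{pp}}{t_{pd}}\,\sin\phi .\tag{14}$$

In the state $\Theta_{II}$, two opposite triangles carry fluxes $\pm\phi$, and

$$H_{xy}=2t_{pp}\Bigl[\cos\Bigl(\tfrac{k_y-k_x}{2}+\phi\Bigr)-\cos\tfrac{k_x+k_y}{2}\Bigr].$$

The matrix $H$ is real, so $\mathcal D=0$. This state fails the other condition in (11), through its known asymmetric dispersion [15]. To first order in $\phi$,

$$E(\mathbf k)-E(-\mathbf k)=8\,t_{pp}\,\phi\,u_xu_y\sin\tfrac{k_x-k_y}{2},\tag{15}$$

where $u_x,u_y$ are the oxygen components of the unperturbed eigenvector.

***Analysis of the Experiments***: The data of Refs. [3–5] are one-photon data. The present test cannot be applied to them, and we draw no conclusion about whether T is broken in those samples.

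The test does remove the alternative explanations that such data leave open. Simon and Varma noted that shearing the cell into a parallelogram could imitate their effect. Such a shear gives exactly zero for both $E(\mathbf k)-E(-\mathbf k)$ and $\mathcal D(\mathbf k)+\mathcal D(-\mathbf k)$. So do displaced oxygens and unequal bond strengths, even if they set in at the pseudogap temperature. Equation (5) also holds with any T-symmetric commensurate superstructure, provided the line is resolved from its replicas.

Conversely, by Theorem 2 no flux pattern in (9) can make both quantities vanish on a patch of momenta around the Fermi surface. For orientation, $\phi=0.05$ and $t_{pp}/t_{pd}=1/2$ in Eq. (14) give an asymmetry of order 5%, independent of fluence for weak pumps.

The results have definite limits. They are proved for a static mean field, whereas a mirror argument survives arbitrary interactions. Scattering during the pump–probe sequence is not included and can produce corrections even when T is preserved, which is a serious constraint in the cuprates. The pulse $\mathbf a(t)$ is the field inside the sample, so birefringence must be compensated. As in Ref. [2], one domain must predominate.

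***Conclusions***: One-photon dichroism tests a mirror plane. The pumped response at $\pm\mathbf k$ tests time reversal itself. Within mean-field theory, a violation of Eq. (5) cannot come from the lattice or from the final state, and every crystal that is not T-symmetric violates it on every nondegenerate line. In the three-orbital copper-oxide plane, the dispersion and the weak-pump circular dichroism of the conduction band together detect every translation-invariant loop-current pattern, in the presence of the distortions allowed by (10).

### References

[1] C. M. Varma, Phys. Rev. B **55**, 14554 (1997); Phys. Rev. Lett. **83**, 3538 (1999); Phys. Rev. B **61**, R3804 (2000).

[2] M. E. Simon and C. M. Varma, Phys. Rev. Lett. **89**, 247003 (2002).

[3] A. Kaminski *et al.*, Nature **416**, 610 (2002).

[4] S. V. Borisenko *et al.*, arXiv:cond-mat/0305179 and arXiv:cond-mat/0402251; V. Arpiainen, A. Bansil and M. Lindroos, Phys. Rev. Lett. **103**, 067005 (2009).

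[5] "Evidence of time-reversal symmetry breaking above the charge density wave order in a kagome metal," Nature Physics (2026), doi:10.1038/s41567-026-03331-2.

[6] C. M. Varma, arXiv:cond-mat/0602474.

[7] Y. Ishida *et al.*, arXiv:2007.02178.

[8] E. E. Krasovskii, arXiv:2408.13148.

[9] J. B. Pendry, J. Phys. C **14**, 1381 (1981); F. O. Schumann and J. Henk, arXiv:2608.20192.

[10] W. Yao, D. Xiao and Q. Niu, Phys. Rev. B **77**, 235406 (2008); I. Souza and D. Vanderbilt, Phys. Rev. B **77**, 054438 (2008).

[11] S. Beaulieu *et al.*, arXiv:2308.09634; Y. Kim *et al.*, arXiv:2609.17500.

[12] M. Eckstein and E. Paprotzki, arXiv:2604.06496.

[13] D. Burgarth and K. Yuasa, Phys. Rev. Lett. **108**, 080502 (2012); Z. Leghtas, G. Turinici, H. Rabitz and P. Rouchon, arXiv:1102.2717.

[14] Double-probe photoemission was proposed by F. Randi, D. Fausti and M. Eckstein, Phys. Rev. B **95**, 115132 (2017).

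[15] E. Berg, C.-C. Chen and S. A. Kivelson, Phys. Rev. Lett. **100**, 027003 (2008). For the flux patterns and their Berry curvature, see Y. He, J. Moore and C. M. Varma, Phys. Rev. B **85**, 155106 (2012).
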